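\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\sect}[1]{\par\bigskip\noindent\textsf{#1}\par\nopagebreak\medskip\noindent}
\newcommand{\subsect}[1]{\par\bigskip\noindent\textit{#1}\par\nopagebreak\medskip\noindent}
\newcommand{\stat}[1]{\par\medskip\noindent\textsc{#1}.\ }
\newcommand{\prf}[1]{\par\medskip\noindent\textit{#1}.\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\noindent\textsf{\textbf{\LARGE An elementary proof of the oracle inequality\\[2mm] for adaptive density deconvolution}}

\bigskip\noindent Density deconvolution. Model selection. Oracle inequality. Pathwise inequality.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\small\textit{Abstract:} This paper gives a short, self-contained proof of the risk bound of Comte, Rozenholc and Taupin for their penalized deconvolution estimator. Talagrand's inequality is replaced by a deterministic inequality, obtained by expanding a square, which bounds the norm of the stochastic error by one real martingale. The estimator, the penalty and the constants of the bound are the original ones. Every tuning constant $a>1$ is allowed, unless the smoothness exponent of the errors equals one. In that case the original penalty lacks a factor depending on the noise level. We prove the bound with this factor and show that it cannot be omitted.}

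\bigskip\noindent\textbf{Une preuve \'el\'ementaire de l'in\'egalit\'e d'oracle en d\'econvolution.}

\medskip\noindent{\small\textit{R\'esum\'e :} Cet article d\'emontre la borne de risque de Comte, Rozenholc et Taupin sans recourir \`a l'in\'egalit\'e de Talagrand. Le d\'eveloppement d'un carr\'e ram\`ene l'erreur stochastique \`a une seule martingale r\'eelle. Toute constante $a>1$ convient, sauf si l'exposant de r\'egularit\'e du bruit vaut un. Il faut alors un facteur d\'ependant du niveau de bruit.}

\sect{1.\ INTRODUCTION}
Let $Z_1,\dots,Z_n$ be observations of the form
$$Z_i=X_i+\sigma\varepsilon_i,$$
where the level $\sigma>0$ and the density $f_\varepsilon$ of the errors are known. The goal is to recover the density $g$ of the $X_i$. A standard estimator divides the empirical characteristic function by that of the noise and discards the frequencies above a cut-off. The best cut-off depends on the smoothness of $g$, so it has to be chosen from the data.

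Minimax rates for this problem can be found in Fan~(1991), and an adaptive wavelet estimator in Pensky and Vidakovic~(1999). Comte, Rozenholc and Taupin~(2006a), called CRT below, choose the cut-off by penalization, following Barron, Birg\'e and Massart~(1999). Their Theorem~1 is an oracle inequality that covers ordinary smooth and supersmooth errors together.

Its proof rests on the concentration inequality of Talagrand~(1996) for suprema of empirical processes. This has remained the usual tool for variants of the problem: see Comte, Rozenholc and Taupin~(2006b), Comte and Lacour~(2011), Kappus and Mabon~(2014) and Scricciolo~(2026). Duval and Kappus~(2018) need only Hoeffding's inequality, but they study another selection rule and lose a factor $\ln n$.

We prove the theorem of CRT without any result on empirical processes. The starting point is that, in deconvolution, the contribution of one observation to the estimator has a norm that does not depend on the observation. Nothing is therefore lost by using an almost sure bound in place of a second moment. Now, if vectors $Y_k$ of a Hilbert space satisfy $\|Y_k\|\le b$, then
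\begin{equation}\label{path}
\|Y_1+\dots+Y_n\|\le b\sqrt n+\sum_{k=1}^n\langle t_k,Y_k\rangle,
\end{equation}
where $t_k$ is an explicit function of $Y_1,\dots,Y_{k-1}$ with $\|t_k\|\le1$. For independent centered $Y_k$ the last sum is a real martingale, and its Laplace transform is bounded one factor at a time.

Inequality (\ref{path}) comes from online learning. Our $t_k$ is the minimax strategy of Abernethy, Bartlett, Rakhlin and Tewari~(2008). Rakhlin and Sridharan~(2015) derive tail bounds from (\ref{path}) and the Azuma--Hoeffding inequality, and a related reduction to real martingales appears in Zhang and Cutkosky~(2022). Our contribution is to show that (\ref{path}), with the conditional variances retained as in Freedman~(1975), gives the whole oracle inequality with its constants.

Section 2 recalls the estimator. Section 3 states the theorem, discusses the constant in the penalty and compares the proofs. Section 4 contains the proofs, which use no result of CRT.

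\sect{2.\ CONSTRUCTION OF THE ESTIMATOR}
We write $u^*(x)=\int e^{ixy}u(y)\,dy$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\mathbb L_2(\R)$. Let $f$ be the density of $\sigma\varepsilon_1$ and $h$ that of $Z_1$. Then $f^*(x)=f_\varepsilon^*(\sigma x)$, $\|f\|=\sigma^{-1/2}\|f_\varepsilon\|$ and $h^*=g^*f^*$.

\subsect{2.1 Model and assumptions}
The assumptions are those of CRT.
\begin{itemize}
\item[(A$_1$)] The sequences $(X_i)$ and $(\varepsilon_i)$ are i.i.d.\ and independent of each other.
\item[(A$_2$)] $f_\varepsilon\in\mathbb L_2(\R)$ and, for some $\kappa_0,\kappa_0'>0$ and $\gamma,\mu,\delta\ge0$,
$$\kappa_0\le|f_\varepsilon^*(x)|\,(1+x^2)^{\gamma/2}e^{\mu|x|^\delta}\le\kappa_0'\qquad(x\in\R).$$
\item[(A$_3$)] $g\in\mathbb L_2(\R)$ and $\int x^2g^2(x)\,dx\le M_2<\infty$.
\end{itemize}
By convention $\mu=0$ exactly when $\delta=0$. In that case $f_\varepsilon\in\mathbb L_2(\R)$ forces $\gamma>1/2$.

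\subsect{2.2 The spaces and the contrast}
For an integer $m\ge1$, let $S_m$ be the space of real square integrable functions whose Fourier transform vanishes outside $I_m=[-\pi m,\pi m]$. With $\varphi(x)=\sin(\pi x)/(\pi x)$, the functions $\varphi_{m,j}(x)=\sqrt m\,\varphi(mx-j)$, $j\in\mathbb Z$, form an orthonormal basis of $S_m$. Those with $|j|\le K_n$ span a subspace $S_m^{(n)}$. The orthogonal projections of $g$ on $S_m$ and $S_m^{(n)}$ are $g_m$ and $g_m^{(n)}$. For $t\in S_m$ the contrast is
$$\gamma_n(t)=\|t\|^2-\frac2n\sum_{i=1}^nu_t^*(Z_i),\qquad u_t^*(z)=\frac1{2\pi}\int e^{ixz}\,\frac{t^*(-x)}{f^*(x)}\,dx,$$
and $\hat g_m^{(n)}$ denotes its minimizer over $S_m^{(n)}$.

\subsect{2.3 The penalized estimator}
Put $\beta=\mu(\sigma\pi)^\delta$, $A=\kappa_0^{-2}(1+\sigma^2\pi^2)^\gamma$ and $\Gamma(m)=m^{2\gamma+1-\delta}e^{2\beta m^\delta}$. In this notation the constants of CRT are $\lambda_1=A$ if $\delta=0$, $\lambda_1=A/(2\beta\min(\delta,1))$ if $\delta>0$, and
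$$(\rho,\lambda_2)=\begin{cases}(0,\ 0)&\text{if }\delta<1/3,\\
\big((3\delta-1)/2,\ \|f_\varepsilon\|\sqrt{A\lambda_1/(2\pi)}\,\big)&\text{if }1/3\le\delta\le1,\\
(\delta,\ \lambda_1)&\text{if }\delta>1.\end{cases}$$
The estimator is $\tilde g=\hat g_{\hat m}^{(n)}$, where $\hat m$ minimizes $\gamma_n(\hat g_m^{(n)})+\pen(m)$ over $1\le m\le m_n$ and
$$\pen(m)=2a(\lambda_1+\beta\lambda_2)\,m^\rho\,\Gamma(m)/n .$$
On the number of models we assume only that, for some constant $D$,
\begin{equation}\label{mn}
m_n^{2\delta+1}\le Dn.
\end{equation}
The conditions of CRT give $m_n\le n$ if $\delta=0$ and $m_n^\delta=O(\ln n)$ if $\delta>0$. They therefore imply (\ref{mn}), with $D$ depending only on $f_\varepsilon$ and $\sigma$.

\sect{3.\ ADAPTIVE ESTIMATION}
\textit{3.1 Main result}

\stat{Theorem 1}\textit{Assume {\rm(A$_1$)--(A$_3$)}, $K_n\ge n$ and {\rm(\ref{mn})}. Suppose that either}
\begin{itemize}
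\item[(i)] \textit{$\delta\ne1$ and $a>1$, or}
\item[(ii)] \textit{$1/3\le\delta\le1$ and $a\ge126\max(1,\sigma^{-1/2})$.}
\end{itemize}
\textit{Let $\kappa_a=(a+1)/(a-1)$ and $C_a=\max(\kappa_a^2,2\kappa_a)$. Then}
\begin{equation}\label{oracle}
\E\|\tilde g-g\|^2\le C_a\min_{m\le m_n}\Big[\|g-g_m\|^2+\pen(m)+\frac{(\pi m)^2(M_2+1)}n\Big]+\frac{a\kappa_aC}n,
\end{equation}
\textit{where $C$ depends only on $f_\varepsilon$, $\sigma$ and $D$. If $\|f_\varepsilon\|$ is replaced by $\|f\|$ in $\lambda_2$, the same holds with the condition $a\ge126$ in {\rm(ii)}.}

\stat{Remark 1}The upper bound in (A$_2$) is used only for (i) with $1/3\le\delta<1$. Since (ii) covers this range, the lower bound alone gives (\ref{oracle}) for every $\delta$. The number 126 has not been optimized.

\subsect{3.2 About the constant $a$ when $\delta=1$}
CRT state (\ref{oracle}) for some universal $a>1$. Theorem 1 contains this statement as printed, except when $\delta=1$ and $\sigma<1$. The exception is unavoidable, because the printed statement is false in that range.

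\stat{Proposition 1}\textit{Let $1<a\le\sigma^{-1/2}/200$. There are a Cauchy density $f_\varepsilon$ and a density $g$ satisfying {\rm(A$_3$)} for which no finite $C$ makes {\rm(\ref{oracle})} hold for all the values of $n$, $m_n$ and $K_n$ allowed by CRT.}

\medskip
Thus the order $\sigma^{-1/2}$ in (ii) is exact for $\delta=1$. The discrepancy comes from a slip in scaling. CRT bound $\|h^*\|$ by $\|f_\varepsilon^*\|$, whereas the valid bound is $\|f^*\|$. The last sentence of Theorem 1 is their statement with this slip corrected, and there $a=126$ serves for all $\delta$ and $\sigma$. Proposition 1 plays no part in the proof of Theorem 1.

\subsect{3.3 Comparison with earlier proofs}
Three elementary steps are taken from CRT and proved again below: the comparison of contrasts, the bound on the integrated variance, and the bound on the truncation error. The rest is shorter. Talagrand's theorem, its integrated form and the passage to a countable class give way to Lemma 1, which is proved in full. The variance in one direction is bounded by a single integral (this is the classical Schur test), with no double expansion in the basis. The sums over pairs of models disappear, since each large model $m$ contributes at most $1/(nm^2)$ to the remainder.

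Lemma 1 is not a new type of inequality, and up to constants it follows from Talagrand's. What matters is that it separates the size $b^2$ of a vector from its variance $v$ in one direction. The Hilbert space inequalities of Pinelis~(1994) do not make this distinction. Used in place of Lemma 1, they would require a penalty of larger order for every $\delta<1$. Janz~(2026) makes the distinction for general Hilbert-valued martingales, uniformly in time, by mixing supermartingales built on Fredholm determinants. For the present purpose (\ref{path}) is enough.

\sect{4.\ PROOFS}
\textit{4.1 Proof of Theorem 1}

\medskip\noindent
Let $w=|f^*|^{-2}$ and $\Delta(m)=(2\pi)^{-1}\int_{I_m}w$. Define $\psi_{m,z}\in S_m$ by $\psi_{m,z}^*(x)=e^{ixz}/f^*(x)$ for $x\in I_m$. Parseval's formula and $h^*=g^*f^*$ give, for $t\in S_m$,
$$u_t^*(z)=\langle t,\psi_{m,z}\rangle,\qquad\|\psi_{m,z}\|^2=\Delta(m),\qquad\E\,\psi_{m,Z_1}=g_m .$$
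Set $Y_{m,i}=\psi_{m,Z_i}-g_m$ and $T_m=n^{-1/2}\|\sum_{i=1}^nY_{m,i}\|$. The linear form $\nu_n(t)=n^{-1}\sum_i[u_t^*(Z_i)-\langle t,g\rangle]$ then satisfies, for $t\in S_m$,
\begin{equation}\label{nu}
\gamma_n(t)=\|t-g\|^2-\|g\|^2-2\nu_n(t),\qquad|\nu_n(t)|\le\|t\|\,T_m/\sqrt n .
\end{equation}
Take $(\theta,\tau)=(a,1)$ under (i), and $(\theta,\tau)=(7,\,9\max(1,\sigma^{-1/2}))$ under (ii). In both cases $\theta\tau\le a$. Put
$$q_m=\frac{\tau n}a\,\pen(m)=2\tau(\lambda_1+\beta\lambda_2)m^\rho\Gamma(m),\qquad W=\sum_{m\le m_n}(T_m^2-q_m)_+ .$$

\medskip\noindent$\bullet$ \textit{Reduction to a bound on $\E W$.} Fix $m\le m_n$, and let $r=\|\tilde g-g\|$, $s=\|g_m^{(n)}-g\|$ and $k=\max(m,\hat m)$. We have $\gamma_n(\tilde g)+\pen(\hat m)\le\gamma_n(g_m^{(n)})+\pen(m)$ and $\tilde g-g_m^{(n)}\in S_k$. Hence, by (\ref{nu}),
$$r^2-s^2+\pen(\hat m)-\pen(m)\le2(r+s)\frac{T_k}{\sqrt n}\le\frac{2r^2}{\theta+1}+\frac{2s^2}{\theta-1}+\frac{\theta T_k^2}n .$$
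Since $T_k^2\le q_m+q_{\hat m}+W$ and $\theta q_{\hat m}/n\le\pen(\hat m)$, this gives
$$r^2\le\kappa_\theta^2\,s^2+\kappa_\theta(1+\theta\tau/a)\,\pen(m)+\theta\kappa_\theta\,W/n,$$
with $\kappa_\theta=(\theta+1)/(\theta-1)$. Under (i) the three coefficients are $\kappa_a^2$, $2\kappa_a$ and $a\kappa_a$. Under (ii) they are at most $16/9$, $2$ and $28/3$. In both cases they are at most $C_a$, $C_a$ and $a\kappa_a$. Lemma 3 in Section 4.3 gives $s^2\le\|g-g_m\|^2+(\pi m)^2(M_2+1)/n$. So (\ref{oracle}) will follow from $\E W\le C$.

\medskip\noindent$\bullet$ \textit{Deviation for one model.}

\stat{Lemma 1}\textit{Let $Y_1,\dots,Y_n$ be independent centered vectors in a real separable Hilbert space, and $T=n^{-1/2}\|\sum_kY_k\|$. Let $b,v>0$ be such that $\|Y_k\|\le b$ and $\E\langle t,Y_k\rangle^2\le v\|t\|^2$ for all $k$ and $t$. If $\ell\ge2$ and}
\begin{equation}\label{cond}
\sqrt q\ge b+\sqrt{2v\ell}+b\ell/\sqrt n,
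\end{equation}
\textit{then $\E(T^2-q)_+\le qe^{-\ell}$.}

\prf{Proof of Lemma 1}Let $U_k=Y_1+\dots+Y_k$, with $U_0=0$, and
$$N_k=\sqrt{\|U_k\|^2+(n-k)b^2},\qquad t_k=U_{k-1}/N_{k-1},\qquad\xi_k=\langle t_k,Y_k\rangle .$$
For $1\le k\le n$ we have $N_{k-1}>0$, and expanding $\|U_{k-1}+Y_k\|^2$ gives
$$2N_{k-1}(N_k-N_{k-1})\le N_k^2-N_{k-1}^2\le2\langle U_{k-1},Y_k\rangle .$$
Thus $N_k-N_{k-1}\le\xi_k$. Summing over $k$ proves (\ref{path}), that is, $T\le b+n^{-1/2}\sum_k\xi_k$.

The vector $t_k$ depends only on $Y_1,\dots,Y_{k-1}$, and $\|t_k\|\le1$. Given these variables, $\xi_k$ is therefore centered, bounded by $b$, and of variance at most $v$. Put $c=b/\sqrt n$ and define $\eta$ by $1/\eta=c+\sqrt{v/(2\ell)}$, so that $c\eta<1$. For $|u|\le c\eta$ we have $e^u\le1+u+u^2/(2(1-c\eta))$. Successive conditioning yields
$$\E e^{\eta(T-b)}\le\Big(1+\frac{\eta^2v}{2n(1-c\eta)}\Big)^n\le\exp\big(\eta\sqrt{v\ell/2}\,\big).$$
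Condition (\ref{cond}) reads $\sqrt q\ge b+\sqrt{v\ell/2}+\ell/\eta$. Hence $\E e^{\eta(T-\sqrt q)}\le e^{-\ell}$ and $\eta\sqrt q\ge2$. To conclude, note that $T^2\le qe^{2(T/\sqrt q-1)}\le qe^{\eta(T-\sqrt q)}$ when $T\ge\sqrt q$.\fin

\noindent$\bullet$ \textit{Summation over the models.} Since $|g^*|\le1$, we have $\|g_m\|^2\le m$. By Lemma 2 in Section 4.3, the $Y_{m,i}$ satisfy the assumptions of Lemma 1 with $b_m=\sqrt{\lambda_1\Gamma(m)}+\sqrt m$ and with the $v_m$ of (\ref{vm}). Take $\ell_m=\ln(m^2q_m)$. The sequences $b_m,v_m,q_m,\ell_m$ do not depend on $n$, $g$ or $a$. As $m\to\infty$,
$$b_m^2\sim\lambda_1\Gamma(m),\qquad\ell_m\sim\begin{cases}(2\gamma+3)\ln m&\text{if }\delta=0,\\ 2\beta m^\delta&\text{if }\delta>0.\end{cases}$$
Let $B=\limsup b_m^2/q_m$ and $V=\limsup2v_m\ell_m/q_m$. We check that $\sqrt B+\sqrt V<1$, using the bounds (a), (b), (c) of Lemma 2.

\medskip\noindent\textbf{1) Case (i), $\delta<1$.} Here $B\le1/2$ and $V=0$. Indeed, for $\delta<1/3$, (a) gives $v_m/q_m=O(m^{(\delta-1)/2})$, and $(1-\delta)/2>\delta$. For $1/3\le\delta<1$, $f^*$ is integrable by (A$_2$), and (b) gives $v_m\ell_m/q_m=O(m^{2\delta-1-\rho})=O(m^{(\delta-1)/2})$.

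\medskip\noindent\textbf{2) Case (i), $\delta>1$.} Here $q_m=2(1+\beta)\lambda_1m^\delta\Gamma(m)$. So $B=0$, and (c) gives $V\le\beta/(1+\beta)<1$.

\medskip\noindent\textbf{3) Case (ii).} Here (a) reads $v_m\le\sqrt{2\pi/\sigma}\,\lambda_2m^{\rho-\delta}\Gamma(m)$. So $B\le1/(2\tau)<1/16$ and $V\le2\sqrt{2\pi/\sigma}/\tau\le2\sqrt{2\pi}/9<9/16$. If $\lambda_2$ is defined with $\|f\|$, then $\sigma$ disappears from these bounds and we take $\tau=9$; the other two cases are unchanged.

\medskip
For $m\le m_n$, (\ref{mn}) gives $\ell_m/\sqrt n\le\sqrt D\,|\ell_m|\,m^{-\delta-1/2}$, and this bound tends to $0$. Hence there is an $m_0$, depending only on $f_\varepsilon$, $\sigma$ and $D$, such that $\ell_m\ge2$ and (\ref{cond}) holds whenever $m_0\le m\le m_n$. For these $m$, Lemma 1 gives $\E(T_m^2-q_m)_+\le m^{-2}$. For the others we use $\E T_m^2=\E\|Y_{m,1}\|^2\le b_m^2$. Therefore $\E W\le\sum_{m<m_0}b_m^2+\pi^2/6=:C$.\fin

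\stat{Remark 2}CRT also mention direct observation ($\sigma=0$), where $f^*=1$, $\lambda_1=1$ and $\Gamma(m)=m$. Case 1 then applies with $b_m=\sqrt m+\|g\|$ and $v_m=\|g\|\sqrt m$, the latter obtained by keeping $|h^*|=|g^*|$ in place of $|f^*|$ in (\ref{vm}). The constant $C$ then depends on $\|h\|=\|g\|$, which also enters the argument of CRT.

\subsect{4.2 Proof of Proposition 1}
Take $f_\varepsilon^*(x)=e^{-\mu|x|}$, so that $\gamma=0$ and $\delta=\kappa_0=1$. Choose $\mu$ such that $\beta=\sigma^{-1/2}\ge200a$. Then $\lambda_1=1/(2\beta)$, $\|f_\varepsilon\|^2=\sigma\lambda_1$ and $\beta\lambda_2=\lambda_1/\sqrt{2\pi}$. The number $p_M=n\,\pen(M)$ does not depend on $n$, and
$$e^{2\beta M}/\beta\le p_M\le2aMe^{2\beta M}/\beta .$$
Take $g(x)=\varphi(x/2)^2/2$. It satisfies (A$_3$), and $g^*(x)=(1-|x|/\pi)_+$, so $g\in S_1$. If (\ref{oracle}) held, the choice $m=1$ would bound $n\E\|\tilde g-g\|^2$ uniformly in $n$, $m_n$ and $K_n$.

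Fix $M\ge2$ and let $m_n=M$, which is allowed for large $n$. Let $J=[\pi(M-1/\beta),\pi M]$, and let $t^*$ equal $\sqrt\beta$ on $J\cup(-J)$ and $0$ elsewhere. Then $t$ is a unit vector of $S_M$ orthogonal to $S_{M-1}$, so $u_t^*(Z_1)$ is centered. Its variance $s_M^2$ is given by (\ref{var}) below, where the integrand is now nonnegative. For $x,y\in J$ we have $1/f^*(x)\ge e^{\beta M-1}$ and $h^*(x-y)\ge1/(2e)$. Hence
$$s_M^2\ge e^{2\beta M}/(8e^3\beta),\qquad p_M/s_M^2\le16e^3aM\le322\,aM .$$

For a fixed sample, let $K_n\to\infty$. Then $\hat g_m^{(n)}$ tends to $\hat g_m=n^{-1}\sum_i\psi_{m,Z_i}$, and its contrast tends to $-\|\hat g_m\|^2$. For $m<M$, $\hat g_m$ is the projection of $\hat g_M$ on $S_m$, and $\langle\hat g_M,t\rangle=\nu_n(t)$. So $\|\hat g_M\|^2\ge\|\hat g_m\|^2+\nu_n(t)^2$. On the event $\{\nu_n(t)^2>\pen(M)\}$ we thus have $\hat m=M$ for all large $K_n$, and $\|\hat g_M-g\|^2\ge\nu_n(t)^2>\pen(M)$. By Fatou's lemma and the central limit theorem, with $G$ standard normal,
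$$\liminf_{n\to\infty}\ \liminf_{K_n\to\infty}\ n\E\|\tilde g-g\|^2\ge p_M\,\mathbb P(G^2>322\,aM).$$
For large $M$ the right side is at least $\beta^{-1}e^{(2\beta-322a)M}$, which tends to infinity. This contradicts the uniform bound.\fin

\subsect{4.3 Technical lemmas}
\textsc{Lemma 2}.\ \textit{Under {\rm(A$_1$)} and {\rm(A$_2$)}, $\Delta(m)\le\lambda_1\Gamma(m)$, and $\E[u_t^*(Z_1)^2]\le v_m\|t\|^2$ for all $t\in S_m$, where}
\begin{equation}\label{vm}
v_m=\sup_{x\in\R}\frac1{2\pi}\int_{I_m}|f^*(x-y)|\,w(y)\,dy .
\end{equation}
\textit{Moreover,}
\begin{itemize}
\item[(a)] $v_m\le\|f\|\sqrt{A\lambda_1}\,m^{(\delta-1)/2}\,\Gamma(m)$,
\item[(b)] $v_m\le Am^{\delta-1}\Gamma(m)\int|f^*|$,
\item[(c)] $\limsup_{m\to\infty}v_m/\Gamma(m)\le\lambda_1/2$.
\end{itemize}

\prf{Proof of Lemma 2}The function $w$ is even, and $w(\pi y)\le Am^{2\gamma}e^{2\beta y^\delta}$ for $0\le y\le m$. In particular $w\le Am^{\delta-1}\Gamma(m)$ on $I_m$. This bounds $\Delta(m)=\int_0^mw(\pi y)\,dy$ as claimed when $\delta=0$. When $\delta>0$, integrate using
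$$y^\delta\le m^\delta-\min(\delta,1)\,m^{\delta-1}(m-y),$$
where the right side is the tangent at $m$ if $\delta\le1$ and the chord if $\delta>1$.

Next, $u_t^*$ is real, so
\begin{equation}\label{var}
\E[u_t^*(Z_1)^2]=\frac1{4\pi^2}\iint_{I_m^2}h^*(x-y)\,\frac{t^*(-x)\,t^*(y)}{f^*(x)\,f^*(-y)}\,dx\,dy .
\end{equation}
We have $|h^*|\le|f^*|$, and the fraction in the integrand has modulus at most $\frac12|t^*(x)|^2w(y)+\frac12|t^*(y)|^2w(x)$. By symmetry and Parseval's formula, (\ref{var}) is at most $v_m\|t\|^2$.

The Cauchy--Schwarz inequality gives $v_m^2\le\|f\|^2\Delta(m)\max_{I_m}w$, which proves (a). Bounding $w$ by its maximum proves (b). For (c) we may take $x\ge0$ in (\ref{vm}), by symmetry. Splitting the integral at $0$ and $-\pi k$, for a fixed $k\le m$, gives
$$v_m\le\Delta(m)/2+\Delta(k)+\Delta(m)\sup_{u\ge\pi k}|f^*(u)| .$$
Divide by $\Gamma(m)$, let $m\to\infty$, and then let $k\to\infty$. The supremum tends to $0$ by the Riemann--Lebesgue lemma.\fin

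\stat{Lemma 3}\textit{Under {\rm(A$_3$)}, $\|g-g_m^{(n)}\|^2\le\|g-g_m\|^2+4m^2(M_2+1)/K_n$.}

\prf{Proof of Lemma 3}We have $j\varphi_{m,j}(x)=mx\,\varphi_{m,j}(x)-\sqrt m\,\sin(\pi(mx-j))/\pi$. Integrating against $g$ gives $|j\langle g,\varphi_{m,j}\rangle|\le m\sqrt{M_2}+\sqrt m$, so $\langle g,\varphi_{m,j}\rangle^2\le2m^2(M_2+1)/j^2$. Sum over $|j|>K_n$, using $\sum_{|j|>K_n}j^{-2}\le2/K_n$, and apply Pythagoras' theorem.\fin

\sect{REFERENCES}
{\small
\begin{description}
\item J. Abernethy, P.L. Bartlett, A. Rakhlin \& A. Tewari (2008). Optimal strategies and minimax lower bounds for online convex games. \textit{Proceedings of the 21st Conference on Learning Theory}.
\item A.R. Barron, L. Birg\'e \& P. Massart (1999). Risk bounds for model selection via penalization. \textit{Probability Theory and Related Fields}, 113, 301--413.
\item F. Comte \& C. Lacour (2011). Data-driven density estimation in the presence of additive noise with unknown distribution. \textit{Journal of the Royal Statistical Society, Series B}, 73, 601--627.
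\item F. Comte, Y. Rozenholc \& M.-L. Taupin (2006a). Penalized contrast estimator for adaptive density deconvolution. arXiv:math/0601091. (All statements about CRT refer to this version.)
\item F. Comte, Y. Rozenholc \& M.-L. Taupin (2006b). Finite sample penalization in adaptive density deconvolution. arXiv:math/0601098.
\item C. Duval \& J. Kappus (2018). An adaptive procedure for Fourier estimators: illustration to deconvolution and decompounding. arXiv:1802.05104.
\item J. Fan (1991). On the optimal rates of convergence for nonparametric deconvolution problems. \textit{The Annals of Statistics}, 19, 1257--1272.
\item D.A. Freedman (1975). On tail probabilities for martingales. \textit{The Annals of Probability}, 3, 100--118.
\item D. Janz (2026). Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874.
\item J. Kappus \& G. Mabon (2014). Adaptive density estimation in deconvolution problems with unknown error distribution. \textit{Electronic Journal of Statistics}, 8, 2879--2904.
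\item M. Pensky \& B. Vidakovic (1999). Adaptive wavelet estimator for nonparametric density deconvolution. \textit{The Annals of Statistics}, 27, 2033--2053.
\item I. Pinelis (1994). Optimum bounds for the distributions of martingales in Banach spaces. \textit{The Annals of Probability}, 22, 1679--1706.
\item A. Rakhlin \& K. Sridharan (2015). On equivalence of martingale tail bounds and deterministic regret inequalities. arXiv:1510.03925.
\item C. Scricciolo (2026). Adaptive minimax multivariate $L^1$-deconvolution: harmonic-mean rates under noise filtering, and a 1-Wasserstein equivalence. arXiv:2610.11760.
\item M. Talagrand (1996). New concentration inequalities in product spaces. \textit{Inventiones Mathematicae}, 126, 505--563.
\item J. Zhang \& A. Cutkosky (2022). Parameter-free regret in high probability with heavy tails. arXiv:2210.14355.
\end{description}}

\end{document}
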